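\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
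\newtheorem{pro}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The cohomology of local systems on cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a localization theorem for local systems, of any rank and over any field, on Louise and sink-recurrent cluster varieties. The semisimple part of the monodromy determines a fixed locus in a dual cluster variety, and the cohomology of the local system is, up to shifts, that of this locus with coefficients in the unipotent part. As a consequence, topological mirror symmetry for cluster varieties holds integrally, torsion included, after inverting an explicit integer. The proof uses nearby cycles of Kummer sheaves at primes of bad reduction.
\end{abstract}

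\maketitle

\section{Introduction}

\subsection{} The spectra of the cluster algebras of Fomin--Zelevinsky \cite{FZ1} include many familiar varieties of Lie theory, among them the open positroid, open Richardson and braid varieties \cite{CGGLSS}, \cite{GLS}. Their cohomology computes extensions between Verma modules and parts of Khovanov--Rozansky homology, cf.\ \cite{GL}. Its systematic study was begun by Lam--Speyer \cite{LS1}, \cite{LS2}.

This paper concerns cohomology with coefficients in an arbitrary local system. We first describe the problem and what was known about it. Precise statements are in Section \ref{s:results}.

\subsection{} The frozen variables define a map from a cluster variety $\cA$ to a torus, and in the cases we consider every local system on $\cA$ is pulled back along this map. The cohomology of these local systems governs that of the coverings of $\cA$, and of the Milnor fibres of monomials in the frozen variables. One would like to know for which local systems it is nonzero, and then to calculate it.

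\begin{ex}\label{e:Y} The simplest cluster variety other than a torus is the surface
\[
 Y=\Spec \ZZ[a,a',y^{\pm1}]/(aa'-1-y).
\]
Let $\cK_\alpha$ be the local system on $\CC^\times$ with monodromy $\alpha\neq1$. The cohomology of $y^*\cK_\alpha$ is a line in degree two, contributed by the critical point $o=\{a=a'=0\}$ of $y$. This point is also the fixed locus of the automorphism $(a,a')\mapsto(\alpha a,\alpha^{-1}a')$.
\end{ex}

\subsection{} An exchange of local systems for fixed loci is characteristic of the mirror symmetry of Hausel--Thaddeus \cite{HT}, proved for Higgs bundles in \cite{GWZ} and \cite{MS}. It is also characteristic of endoscopy. Indeed, those local systems on a braid variety which arise from the maximal torus of the underlying group may be studied by the endoscopy for Hecke categories of Lusztig--Yun \cite{LY}, or its modular version \cite{Sa}. A braid variety can carry many other local systems, however, and a general cluster variety comes with no group.

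\subsection{} For cluster varieties, mirror symmetry takes the form of Fock--Goncharov duality \cite{FG}. Local systems of finite order appear in \cite{LS1}, \cite{LS2} by way of finite coverings, and in the acyclic case the cohomology of these coverings is described there. Very recently, Hu--Shende proved homological mirror symmetry for sink-recurrent cluster varieties of full rank \cite{HS}, and Liu--Liu identified the motive of such a variety with the orbifold motive of its mirror \cite{LL}.

The theorem of Liu--Liu is the result closest to ours. Applied to cyclic coverings, it yields the Betti numbers of complex local systems of finite order. The density of torsion points in jump loci \cite{BW} then gives those of all complex local systems of rank one.

\subsection{} This argument leaves two kinds of coefficients untouched. Local systems with nontrivial unipotent monodromy are not seen by the rational cohomology of finite coverings. Neither are local systems in positive characteristic, and the answer does depend on the characteristic. For example, take two vertices joined by $b$ arrows, with principal coefficients. The Gysin sequence for the two divisors complementary to a cluster torus shows that $H^3(\cA,\ZZ)$ contains $\ZZ/b$.

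\subsection{} Below we exchange local systems for fixed loci in every rank and every characteristic. Our argument is independent of \cite{HS} and \cite{LL}.

\section{Statement of results}\label{s:results}

\subsection{}\label{ss:hyp} Let $\tB=(b_{ik})$ be an $(n+m)\times n$ extended exchange matrix with principal part $B$. Let $\cA$ be its cluster variety, with the $m$ frozen variables inverted. Cohomology will mean that of the complex points unless we say otherwise.

We assume that $B$ is \emph{recursive} in the sense of Section \ref{sss:rec}. This class contains the Louise matrices of \cite{LS1} and the sink-recurrent matrices of \cite{GLSS}. In particular, it contains the acyclic matrices and those of all braid varieties \cite{GLS}.

We also fix a matrix of positive integers $\tD=\diag(d_1,\dots,d_{n+m})$, with upper block $D=\diag(d_1,\dots,d_n)$, such that $DB$ is skew-symmetric. We assume that
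\begin{equation}\label{e:hyp}
 \tB \quad\text{and}\quad \tB^\vee:=\tD\tB D^{-1}\quad\text{are integer matrices of really full rank,}
\end{equation}
meaning that the rows of each span $\ZZ^n$. The cluster variety $\cA^\vee$ of $\tB^\vee$ is the Langlands dual of $\cA$. Its principal part is $-B^T$.

If $B$ is skew-symmetric and $\tB$ has really full rank, we may take $\tD=1$. If $B$ is arbitrary and the coefficients are principal, we may take $\tD=\diag(D,D)$. Every recursive cluster variety of full rank is, up to torus factors, a finite covering of one of the latter kind, cf.\ Lemma \ref{l:cover}. So by pushing forward local systems one can always arrange \eqref{e:hyp}.

\subsection{} Our coefficient ring $\Lambda$ is either an arbitrary field $\Bbbk$, or the ring $W_e(\Bbbk)$ of Witt vectors of length $e$ of a finite field $\Bbbk$. In the second case we embed $\Bbbk^\times$ in $\Lambda^\times$ by Teichm\"uller lifts.

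Let $d_i^\dagger$ be the largest divisor of $d_i$ which is invertible in $\Bbbk$, and let $\cA^\dagger$ be the cluster variety of the matrix $(d_i^\dagger b_{ik}/d_k^\dagger)$. Thus $\cA^\dagger=\cA^\vee$ unless the characteristic of $\Bbbk$ divides some $d_i$.

\subsection{} The frozen variables identify $\pi_1(\cA)$ with $\ZZ^m$, cf.\ Lemma \ref{l:pi1}. After a finite extension of $\Bbbk$, every local system of finitely generated $\Lambda$-modules is therefore a direct sum of local systems
\[
 \cM=\cL_\chi\otimes\cU.
\]
Here $\cL_\chi$ has rank one and monodromy $\chi\in(\Bbbk^\times)^m$, and $\cU$ is unipotent, i.e.\ an iterated extension of copies of the constant sheaf $\Bbbk$. If the monodromy operators of $\cU$ are $u_i$, for $n<i\leqslant n+m$, we write $\cU^\dagger$ for the local system on $\cA^\dagger$ with monodromy operators $u_i^{d_i^\dagger}$.

Integer matrices act on tuples of elements of an abelian group by $(Mv)_i=\prod_k v_k^{m_{ik}}$. Call $\chi$ \emph{resonant} if
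\begin{equation}\label{e:res}
 (1,\dots,1,\chi)=\tB v\quad\text{for some }v\in(\Bbbk^\times)^n.
\end{equation}
Such a $v$ is unique. It defines a $\Bbbk^\times$-grading on the coordinate ring of $\cA^\dagger$, in which the frozen variables have trivial degree and the $k$th initial cluster variable has degree $v_k^\dagger:=v_k^{d_k/d_k^\dagger}$. We write $(\cA^\dagger)^{v^\dagger}$ for the common zeros of the homogeneous functions of nontrivial degree. This is a smooth subvariety. For $\Bbbk=\CC$ it is the fixed locus of the dilation $x_k\mapsto v_kx_k$ of $\cA^\vee$.

\subsection{} Here is the main result.

\begin{theo}\label{t:main} If $\chi$ is not resonant, then $H^*(\cA,\cL_\chi\otimes\cU)=0$. If $\chi$ is resonant and $v$ is as in \eqref{e:res}, then for every $i$ there is an isomorphism of $\Lambda$-modules
\[
 H^i(\cA,\cL_\chi\otimes\cU)\simeq\bigoplus_F H^{i-\codim F}(F,\cU^\dagger),
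\]
where $F$ runs over the connected components of $(\cA^\dagger)^{v^\dagger}$ and $\codim F$ is the complex codimension. For finite $\Lambda$, the isomorphisms may be chosen functorially in $\cU$.
\end{theo}

\begin{re} Suppose that $B$ is skew-symmetric and $\tD=1$. Then $\cA^\dagger=\cA$, and Lemmas \ref{l:fixed} and \ref{l:box} show that $\cL_\chi$ is trivial on a dense open subset of each $F$, hence on $F$. The theorem then reads
\[
 H^i(\cA,\cM)\simeq\bigoplus_{F\subset\cA^v}H^{i-\codim F}(F,\cM|_F).
\]
\end{re}

\begin{re} The theorem removes the semisimple part of the monodromy. It does not evaluate cohomology with constant coefficients, for which no closed formula is known in general. As explained in the introduction, for sink-recurrent matrices the case $\Lambda=\cU=\CC$ can also be extracted from \cite{LL}.
\end{re}

\subsection{} The first application is a nonvanishing criterion which is the same over all fields. The tuple $v$ can be mutated from seed to seed, cf.\ Equation \eqref{e:mutv}. Its support in a given seed is the set of $k$ with $v_k\neq1$.

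\begin{cor}\label{c:jump} Let $\cU\neq0$. Then $H^*(\cA,\cL_\chi\otimes\cU)$ is nonzero if and only if $\chi$ is resonant and, in some seed, no two vertices in the support of $v$ are joined by an arrow. In this case, the lowest nonzero cohomology is in degree $2c$, where $c$ is the least cardinality of such a support.
\end{cor}

For the Grassmannian the answer is explicit. Let $\Pi_{k,N}\subset\operatorname{Gr}(k,N)$ be the locus where the $N$ cyclically consecutive Pl\"ucker coordinates $p_j=p_{\{j,\dots,j+k-1\}}$ are nonzero.

\begin{cor}\label{c:grass} Let $2\leqslant k\leqslant N-2$, and let $\cL$ be a rank one local system on $\Pi_{k,N}$, over any field $\Bbbk$, with monodromy $\chi_j$ about $p_j=0$. Its cohomology is nonzero if and only if any $\gcd(k,N)$ cyclically consecutive $\chi_j$ have product $1$. In that case, let $N_1,\dots,N_c$ be the sizes of the level sets of $j\mapsto\chi_1\cdots\chi_j$ on $\{1,\dots,N\}$, and set $k_a=kN_a/N$. Then
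\[
 H^i(\Pi_{k,N},\cL)\simeq H^{i-\delta}\Big(\prod_a\Pi_{k_a,N_a},\Bbbk\Big),\qquad \delta=k(N-k)-\sum_ak_a(N_a-k_a).
\]
\end{cor}

\subsection{}\label{ss:mirror} The second application is to mirror symmetry. In this subsection $B$ is recursive, but $\tB$ need only have rank $n$. The group
\[
 \Gamma=\{v\in(\CC^\times)^n:\tB v=1\}
\]
is then finite. Let $\cP^\vee$ be the cluster variety of $-B^T$ with principal coefficients $t_1,\dots,t_n$, and let $t_{n+1},\dots,t_{n+m}$ be coordinates on $\Gm^m$. The torus $T=\Gm^n$ acts on $\cP^\vee\times\Gm^m$, with $s$ scaling $x_k$ by $s_k$ and $t_i$ by $(\tB s)_i$. The mirror of $\cA$ is the orbifold
\[
 \cX=[(\cP^\vee\times\Gm^m)/T],
\]
on which the invariants $t_i\prod_kx_k^{-b_{ik}}$ are the Fock--Goncharov coordinates, cf.\ \cite{FG}, \cite{GHK}.

All stabilizers lie in $\Gamma$. By Lemma \ref{l:fixed}, the eigenvalues of $v\in\Gamma$ normal to its fixed locus come in inverse pairs, so that its age is half the codimension. The orbifold cohomology is accordingly
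\[
 H^i_{\mathrm{orb}}(\cX,R)=\bigoplus_{v\in\Gamma}\ \bigoplus_{F\subset(\cP^\vee)^v}H_T^{i-\codim F}(F\times\Gm^m,R).
\]

\begin{theo}\label{t:mirror} Let $\nu=|\Gamma|\,d_1\cdots d_n$. For every $i$ there is an isomorphism of abelian groups
\[
 H^i(\cA,\ZZ[1/\nu])\simeq H^i_{\mathrm{orb}}(\cX,\ZZ[1/\nu]).
\]
\end{theo}

Some primes must be inverted: if $p$ divides the order of a stabilizer, then $\cX$ has $p$-torsion in infinitely many degrees.

\subsection{} We now indicate the proof of Theorem \ref{t:main}. One reduces to finite $\Lambda$, so that $v$ has finite order, and treats its primary components one at a time.

To treat the $p$-primary component, we reduce $\cA$ modulo $p$. A Kummer covering of $p$-power degree becomes purely inseparable there. Hence the nearby cycles of a nontrivial Kummer sheaf of $p$-power order vanish wherever the function defining it is smooth. On the surface of Example \ref{e:Y}, only a skyscraper at $o$ survives. A recursive cluster variety is glued from products of this surface with tori, and so its nearby cycles are shifted constant sheaves on a smooth subvariety of the special fibre.

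This subvariety need not lift to a fixed locus in $\cA$. In characteristic $p$, however, there is a universal homeomorphism to $\cA$ from the cluster variety obtained by dualizing only the $p$-part of $\tD$. There the subvariety does lift. We return to characteristic zero along that lift, and proceed to the next prime. The last step is modelled on Friedlander's use of exceptional isogenies to compare classifying spaces of Lie groups \cite{Fr}. The passage from charts to $\cA$ is the Mayer--Vietoris induction of Lam--Speyer \cite{LS1}.

\subsection{} Section \ref{s:prelim} contains background on cluster varieties and nearby cycles. Section \ref{s:modp} carries out the analysis at one prime. In Section \ref{s:proof} we assemble the primes and deduce the results above.

\section{Notation and preliminaries}\label{s:prelim}

Most of this material is standard. We include short proofs where we need statements over $\ZZ$.

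\subsection{Cluster varieties}

\subsubsection{} Write $[n]=\{1,\dots,n\}$ and $[b]_+=\max(b,0)$. Mutation at $k\in[n]$ replaces the variable $x_k$ of a seed by $x_k'$, where
\begin{equation}\label{e:exch}
 x_kx_k'=\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+}.
\end{equation}
It negates row and column $k$ of $\tB$, and replaces each remaining entry by
\begin{equation}\label{e:mutB}
 b_{ij}'=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}
This amounts to multiplying $\tB$ on each side by an invertible integer matrix, so it preserves really full rank. We label seeds by sequences of mutations.

The cluster algebra $A$ is the subring of $\QQ(x_1,\dots,x_{n+m})$ generated by all cluster variables and the $x_i^{\pm1}$ for $i>n$. We set $\cA=\Spec A$. The Laurent phenomenon \cite{FZ1} says that $A$ lies in the upper cluster algebra $U$, the intersection of the Laurent polynomial rings of all seeds.

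\subsubsection{}\label{sss:muller} We use three facts from \cite{Mu1}, \cite{Mu2}. The quiver of $B$ has vertices $[n]$ and an arrow $i\to j$ when $b_{ij}>0$. An arrow is \emph{separating} if it lies on no bi-infinite directed path. For $I\subset[n]$, put $x_I=\prod_{i\in I}x_i$, and let $A_I\subset U_I$ be the algebras obtained by freezing $I$.
\begin{enumerate}
\item If $B=0$, then $A=U$, and $A$ is presented by the relations \eqref{e:exch} over the Laurent polynomials in the frozen variables.
\item One has $A_I\subset A[x_I^{-1}]\subset U[x_I^{-1}]\subset U_I$. So these all coincide if $A_I=U_I$.
\item If $i\to j$ is separating, then $x_i$ and $x_j$ generate the unit ideal of $A$.
\end{enumerate}
For (3), note that by \eqref{e:exch} a prime ideal containing $x_i$ and $x_j$ also contains the variables of a successor of $j$ and of a predecessor of $i$. Iterating produces a bi-infinite path.

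\subsubsection{}\label{sss:rec} We define recursive matrices by induction on $n$. Zero matrices are recursive. A nonzero matrix is recursive if, after some mutations, there are disjoint nonempty sets $I,J\subset[n]$ such that
\begin{enumerate}
\item each $i\in I$ is joined to each $j\in J$ by a separating arrow, and
\item the matrices obtained by deleting $I$, $J$, and $I\cup J$ are recursive.
\end{enumerate}
Requiring $|I|=|J|=1$ gives the Louise property \cite{LS1}.

The sink-recurrent matrices are generated from zero matrices by mutation and the following rule: $B$ is sink-recurrent if it has a sink $s$, with set of neighbours $J$, such that deleting $\{s\}$ and deleting $\{s\}\cup J$ both give sink-recurrent matrices \cite[Definition 5.4]{GLSS}. They are recursive. Indeed, adding an isolated vertex preserves recursiveness, by induction. This settles the case $J=\emptyset$. Otherwise take $I=\{s\}$, and note that deleting $J$ leaves $s$ isolated.

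\subsection{Charts} Until the end of Section \ref{s:modp}, the matrix $\tB$ has really full rank and $B$ is recursive.

\subsubsection{} Choose a seed and a set $S\subset[n]$ which spans no arrow of its quiver. We call the open subscheme
\[
 \cA_S=\{x_i\neq0\text{ for all }i\notin S\}
\]
a \emph{chart}. By facts (1) and (2) of Section \ref{sss:muller}, its coordinate ring is presented by the relations \eqref{e:exch}, for $k\in S$, over the Laurent polynomials in the $x_i$ with $i\notin S$.

The columns $w_k$ of $\tB$, for $k\in S$, lie in $\ZZ^{[n+m]\setminus S}$. By really full rank, we may complete them to a basis of this lattice by vectors $f_1,\dots,f_r$. The functions
\[
 a_k=x_k,\qquad a_k'=x_k'\prod_ix_i^{-[-b_{ik}]_+},\qquad y_k=x^{w_k},
\]
together with the $x^{f_j}$, then give an isomorphism over $\ZZ$
\begin{equation}\label{e:chart}
 \cA_S\simeq Y^S\times\Gm^r.
\end{equation}

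\begin{lemma}\label{l:MV} Suppose a collection of open subschemes of $\cA$ contains all charts, and contains $W_1\cup W_2$ whenever it contains $W_1$, $W_2$ and $W_1\cap W_2$. Then it contains $\cA$. Moreover, $\cA$ is covered by finitely many charts, and is smooth over $\ZZ$ with geometrically integral fibres.
\end{lemma}

\begin{proof} We prove the first assertion, together with the equality $A=U$, by induction on $n$. If $B=0$ then $\cA$ is a chart. Otherwise choose $I$ and $J$ as in Section \ref{sss:rec}. By induction and fact (2), the algebras $A_I$, $A_J$ and $A_{I\cup J}$ are the localizations of $A$ at $x_I$, $x_J$ and $x_Ix_J$. Their charts are charts of $\cA$, so their spectra lie in the collection. By fact (3), the first two cover $\cA$. Hence $\cA$ lies in the collection, and $U\subset U_I\cap U_J=A[x_I^{-1}]\cap A[x_J^{-1}]=A$.

Applying this to the finite unions of charts gives the covering, and hence smoothness. Over any field, each chart is irreducible and contains the torus of its seed. The tori of two seeds related by mutation at $k$ lie in the common chart $\cA_{\{k\}}$. So the geometric fibres are connected, and therefore integral.
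\end{proof}

\begin{lemma}\label{l:pi1} The frozen variables induce an isomorphism $\pi_1(\cA(\CC))\simeq\ZZ^m$.
\end{lemma}

\begin{proof} The initial torus is Zariski open and dense in the connected manifold $\cA(\CC)$, so its fundamental group $\ZZ^{n+m}$ surjects onto that of $\cA(\CC)$. It remains to contract the loop rotating $x_k$, for $k\leqslant n$. In the chart $\cA_{\{k\}}$, we may move this loop to $y_k=-1$, where it lies in the affine line $a_k'=0$.
\end{proof}

\subsection{Fixed loci} Let $Q$ be an abelian group, and let $g\in Q^n$ satisfy $B^Tg=1$. Give $x_i$ the degree $g_i$ for $i\leqslant n$, and the trivial degree for $i>n$. The exchange relations are homogeneous, so $A$ is $Q$-graded and every cluster variable is homogeneous. Thus $g$ has an incarnation in each seed. Mutation at $k$ changes only its $k$th entry, to
\begin{equation}\label{e:mutg}
 g_k'=g_k^{-1}\prod_{i\leqslant n}g_i^{[b_{ik}]_+}.
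\end{equation}
Let $\cA^g$ be the closed subscheme cut out by the homogeneous elements of nontrivial degree. Whenever we work in a chart, tuples and their supports are taken in the seed of that chart.

\begin{lemma}\label{l:fixed} The intersection $\cA^g\cap\cA_S$ is empty unless $\supp g\subset S$. In that case, it is obtained from \eqref{e:chart} by replacing the $k$th factor $Y$ by $o$ for each $k\in\supp g$.
\end{lemma}

\begin{proof} If $g_i\neq1$ for some $i\notin S$, then $x_i$ vanishes on $\cA^g$ and is a unit on $\cA_S$. Otherwise the $y_k$ and $x^{f_j}$ have trivial degree, while $a_k$ and $a_k'$ have degrees $g_k$ and $g_k^{-1}$.
\end{proof}

In particular, $\cA^g$ is smooth over $\ZZ$. It is the disjoint union of open and closed subschemes $\cA^g_c$ of pure codimension $2c$ in $\cA$.

\subsection{Kummer sheaves}

\subsubsection{} Let $v\in(\Bbbk^\times)^n$ satisfy $Bv=1$. Then $\tB v=(1,\chi)$ for a resonant $\chi$, and we write $\cL(v)$ for $\cL_\chi$. We let mutation at $k$ change only the $k$th entry of $v$, to
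\begin{equation}\label{e:mutv}
 v_k'=v_k^{-1}\sigma,\qquad \sigma=\prod_jv_j^{[b_{kj}]_+}=\prod_jv_j^{[-b_{kj}]_+}.
\end{equation}
For $i\neq k$, Equation \eqref{e:mutB} gives
\[
 (\tB'v')_i=(v_k^{-1}\sigma)^{-b_{ik}}\cdot\sigma^{b_{ik}}\prod_{j\neq k}v_j^{b_{ij}}=(\tB v)_i,
\]
and both sides are trivial for $i=k$. So \eqref{e:res} holds in every seed, and resonance is independent of the seed.

\begin{lemma}\label{l:box} For any $\chi$, the restriction of $\cL_\chi$ to the chart \eqref{e:chart} is an external product of sheaves $y_k^*\cK_{\alpha_k}$ on the factors $Y$ and $\cK_{\beta_j}$ on the factors $\Gm$. All $\beta_j$ are trivial if and only if $\chi$ is resonant and $\supp v\subset S$. In this case $\alpha_k=v_k$.
\end{lemma}

\begin{proof} The $\alpha_k$ and $\beta_j$ are the coordinates of $(1,\chi)\in\ZZ^{[n+m]\setminus S}\otimes\Bbbk^\times$ in the basis $w_k,f_j$. All $\beta_j$ are trivial exactly when $(1,\chi)=\tB\alpha$ for a tuple $\alpha$ supported in $S$. Since $\tB$ has a left inverse over $\ZZ$, we then have $\alpha=v$.
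\end{proof}

\subsection{Nearby cycles}\label{ss:nearby} References for the following are \cite[Expos\'e XIII]{SGA7} and \cite{Il}.

\subsubsection{} Suppose $\Lambda$ is finite, and let $\ell$ be the characteristic of $\Bbbk$. Fix a prime $p\neq\ell$ and a valuation ring $O$ of $\overline\QQ\subset\CC$ above $p$. For a scheme $X$ of finite type over $\ZZ$, let
\[
 X_s\xrightarrow{\ i\ }X_O\xleftarrow{\ j\ }X_\eta
\]
be the inclusions of the fibres over $\overline\FF_p$ and $\overline\QQ$. A constructible complex $\cF$ on $X_\eta$ has nearby cycles $\Psi\cF=i^*Rj_*\cF$, and there is a natural map
\begin{equation}\label{e:sp}
 R\Gamma(X(\CC),\cF)\simeq R\Gamma(X_\eta,\cF)\longrightarrow R\Gamma(X_s,\Psi\cF).
\end{equation}
We say that $(X,\cF)$ \emph{specializes} if \eqref{e:sp} is an isomorphism. For $X$ not proper, this is a real condition.

\subsubsection{} We use the following properties.
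\begin{enumerate}
\item[(N1)] $\Psi$ commutes with smooth pullback and proper pushforward. In particular, $\Psi\Lambda\simeq\Lambda$ if $X$ is smooth over $\ZZ$.
\item[(N2)] If $\cG$ is locally constant on $X_O$, then $\Psi(\cF\otimes^L\cG_\eta)\simeq\Psi\cF\otimes^L\cG_s$.
\item[(N3)] $\Psi$ commutes with external tensor products \cite[Th\'eor\`eme 4.7]{Il}. By the K\"unneth formula, a product of pairs which specialize therefore specializes.
\item[(N4)] Let $X$ be the complement of a relative normal crossings divisor in a smooth proper $\ZZ$-scheme. If $\cG$ is locally constant on $X_O$, with monodromy of order prime to $p$, then $(X,\cG_\eta)$ specializes.
\end{enumerate}

A local system of finite $\Lambda$-modules on a complex torus is associated to a Kummer covering, so we may regard it as a sheaf over $\overline\QQ$. If its monodromy has order prime to $p$, the covering is \'etale over $O$, and the sheaf extends to a locally constant sheaf over $O$. We denote this extension and its pullbacks by the same symbol. This applies to a unipotent $\cU$, whose monodromy group is an $\ell$-group.

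\section{Reduction modulo $p$}\label{s:modp}

Throughout this section $\Lambda$ is finite and $p\neq\ell$. We first calculate nearby cycles on $Y$, and then on any fixed locus $\cA^g$. We end by comparing the special fibres of two different cluster varieties. For an element $\alpha$ of a finite abelian group, $\alpha_p$ and $\alpha_{p'}$ denote its $p$-primary and prime-to-$p$ components.

\subsection{} The basic calculation is in rank one.

\begin{lemma}\label{l:rank1} Let $\alpha\in\Bbbk^\times$. The pairs $(\Gm,\cK_\alpha)$ and $(Y,y^*\cK_\alpha)$ specialize. If $\alpha_p\neq1$, then
\[
 \Psi\cK_\alpha=0\qquad\text{and}\qquad\Psi(y^*\cK_\alpha)\simeq\Lambda_o[-2],
\]
where $\Lambda_o$ is the skyscraper sheaf at $o$.
\end{lemma}

\begin{proof} The surface $Y$ is the complement in $\PP^1\times\PP^1$ of the curves $a=\infty$, $a'=\infty$ and $aa'=1$. These form a relative normal crossings divisor over $\ZZ$. So the case $\alpha_p=1$ follows from (N4).

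Suppose that $\alpha_p$ has order $q>1$, and let $[q]$ be the $q$th power map of $\Gm$. It is finite, so $\Psi([q]_*\Lambda)\simeq[q]_*\Lambda$ by (N1). On the special fibre $[q]$ is a universal homeomorphism, so this sheaf is $\Lambda$. On the generic fibre, $[q]_*\Lambda$ has $\Lambda\oplus\cK_{\alpha_p}$ as a direct summand. Comparing lengths of stalks gives $\Psi\cK_{\alpha_p}=0$, and then $\Psi\cK_\alpha=0$ by (N2). Since $\alpha-1$ is a unit, $R\Gamma(\CC^\times,\cK_\alpha)$ vanishes as well. Thus $(\Gm,\cK_\alpha)$ specializes.

Next, compactify the fibres of $y$ to obtain the conic bundle
\[
 \pi:\overline Y=\{aa'=(1+y)z^2\}\subset\PP^2\times\Gm\longrightarrow\Gm.
\]
In every characteristic, $\pi$ is smooth away from $o$. By (N1), $\Psi(\pi^*\cK_\alpha)$ is supported at $o$, and
\begin{equation}\label{e:conic}
 R\pi_*\Psi(\pi^*\cK_\alpha)\simeq\Psi(\cK_\alpha\otimes R\pi_*\Lambda).
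\end{equation}
All fibres of $\pi$ are smooth conics, except for a pair of lines over $-1$. Hence $R^0\pi_*\Lambda=\Lambda$ and $R^1\pi_*\Lambda=0$, while $R^2\pi_*\Lambda$ is an extension of $\Lambda$ by the skyscraper $\Lambda_{-1}$. So $\cK_\alpha\otimes R\pi_*\Lambda$ is an iterated extension of
\[
 \cK_\alpha,\qquad\Lambda_{-1}[-2],\qquad\cK_\alpha[-2].
\]
Only the middle term contributes to \eqref{e:conic}. This proves the formula for $\Psi(y^*\cK_\alpha)$.

Each of the three terms specializes, the middle one because $-1$ is a $\ZZ$-point of $\Gm$. By (N1), the pair $(\overline Y,\pi^*\cK_\alpha)$ specializes. Finally, restriction from $\overline Y$ to $Y$ changes neither side of \eqref{e:sp}. For the target, this holds because the nearby cycles are supported at $o$. For the source, it follows from the Gysin sequence: the boundary consists of two sections of $\pi$, and $R\Gamma(\CC^\times,\cK_\alpha)=0$.
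\end{proof}

\subsection{} Now let $g,v\in(\Bbbk^\times)^n$ satisfy $B^Tg=1$ and $Bv=1$, and let $\cU$ be unipotent. We set
\[
 \bH(\tB;g,v,\cU)=\bigoplus_cR\Gamma\big(\cA^g_c(\CC),\cL(v)\otimes\cU\big)[-2c].
\]
The next proposition shows that modulo $p$ the tuples $g$ and $v_p$ play the same role.

\begin{pro}\label{p:modp} There is a smooth closed subvariety $Z\subset\cA_s$ with the following description in each chart. Put
\[
 E=\supp g\cup\supp v_p.
\]
Then $Z$ misses $\cA_S$ unless $E\subset S$, in which case it is cut out there by $x_k=x_k'=0$ for $k\in E$. If $Z_c$ denotes the part of $Z$ of codimension $2c$ in $\cA_s$, there is an isomorphism, functorial in $\cU$,
\begin{equation}\label{e:modp}
 \bH(\tB;g,v,\cU)\simeq\bigoplus_cR\Gamma\big(Z_c,\cL(v_{p'})\otimes\cU\big)[-2c].
\end{equation}
\end{pro}

\begin{proof} Write $X=\cA^g$ and $\cM=\cL(v)\otimes\cU$. We first show that $(X,\cM)$ specializes. Consider the open subschemes $W\subset\cA$ for which $(X\cap W,\cM)$ specializes. Both sides of \eqref{e:sp} satisfy Mayer--Vietoris, so by Lemma \ref{l:MV} it suffices to treat a chart $W$. By filtering $\cU$, we may assume that $\Lambda=\cU=\Bbbk$. By Lemmas \ref{l:fixed} and \ref{l:box}, the pair is then either empty, or a product of $\ZZ$-points and of pairs as in Lemma \ref{l:rank1}. It specializes by that lemma and (N3).

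We next calculate the complex $\cF=\Psi(\cL(v_p)|_X)$. Let $Z$ be its support. Consider a chart meeting $X$, so that $\supp g\subset S$, and apply Lemma \ref{l:box} to $\cL(v_p)$. All the resulting $\alpha_k$ and $\beta_j$ have $p$-power order.

If $\supp v_p\not\subset S$, some $\beta_j$ is nontrivial. Then $\cF$ vanishes on the chart, by Lemma \ref{l:rank1} and (N3). If $\supp v_p\subset S$, all $\beta_j$ are trivial and $\alpha_k=(v_p)_k$. The factors $Y$ of $X\cap\cA_S$ are indexed by $S\setminus\supp g$. Those with $k\in\supp v_p$ contribute $\Lambda_o[-2]$, and all other factors contribute constant sheaves. This gives the stated description of $Z$, and on the chart we find
\[
 \cF\simeq\Lambda_Z\big[-2|E\setminus\supp g|\big].
\]
The shift is the codimension of $Z$ in $X_s$.

Thus, on each connected component of $Z$, the complex $\cF$ is a shift of a rank one sheaf which is constant locally in the Zariski topology. The component is smooth, hence irreducible, so this sheaf is constant. Fix a trivialization on each component. By (N2),
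\[
 \Psi(\cM|_X)\simeq\cF\otimes\cL(v_{p'})\otimes\cU.
\]
Now take cohomology, and add the codimension of $X$ in $\cA$ to that of $Z$ in $X_s$. This yields \eqref{e:modp}. None of our choices involved $\cU$.
\end{proof}

\subsection{} The second ingredient is an analogue for cluster varieties of the exceptional isogenies. Let $\widetilde P=\diag(q_1,\dots,q_{n+m})$, where each $q_i\geqslant1$ is a power of $p$, and let $P$ be its upper block. Suppose that
\[
 \tB^+=\widetilde P\tB P^{-1}
\]
is again an integer matrix of really full rank. By \eqref{e:mutB}, this relation persists under mutation. In particular, corresponding seeds have the same quiver, and $B^+$ is recursive. Let $\cA^+=\Spec A^+$ be its cluster variety, with cluster variables $z_i$.

\begin{lemma}\label{l:frob} There is a universal homeomorphism $\phi:\cA^+_{\FF_p}\to\cA_{\FF_p}$ such that $\phi^*x_i=z_i^{q_i}$ in every seed.
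\end{lemma}

\begin{proof} By Lemma \ref{l:MV}, $A\otimes\FF_p$ is a domain in which every cluster variable is nonzero. Its fraction field is generated by the algebraically independent initial variables. The same holds for $A^+\otimes\FF_p$. Embed the first fraction field in the second by $x_i\mapsto z_i^{q_i}$.

Suppose this formula holds in some seed. As $q_ib_{ik}=b^+_{ik}q_k$, the right-hand side of \eqref{e:exch} is sent to
\[
 \prod_iz_i^{q_k[b^+_{ik}]_+}+\prod_iz_i^{q_k[-b^+_{ik}]_+}=(z_kz_k')^{q_k},
\]
where we use that the characteristic is $p$. So $x_k'$ is sent to $(z_k')^{q_k}$, and the formula holds in all seeds. It follows that $A\otimes\FF_p$ is a subring of $A^+\otimes\FF_p$ containing all $q$th powers, for $q=\max_iq_i$. Such an inclusion induces a universal homeomorphism.
\end{proof}

\section{The localization theorem}\label{s:proof}

We return to the setting of Section \ref{ss:hyp}. After disposing of the nonresonant case, we construct a chain of cluster varieties from $\cA$ to $\cA^\dagger$, and compare consecutive terms by Section \ref{s:modp}. The applications follow.

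\subsection{} Suppose that $\chi$ is not resonant. To prove the vanishing in Theorem \ref{t:main}, we may filter $\cU$ and assume $\Lambda=\cU=\Bbbk$. By Lemma \ref{l:box}, the sheaf $\cL_\chi$ is nontrivial along some factor $\Gm$ of each chart. So it has no cohomology on any chart, and hence none on $\cA$, by Lemma \ref{l:MV}.

\subsection{}\label{ss:chain} Now let $\chi$ be resonant, and let $\Lambda$ be finite. For a set of primes $\Sigma$, with complement $\Sigma'$, factor
\[
 \tD=\tD_\Sigma\tD_{\Sigma'}\qquad\text{and}\qquad v=v_\Sigma v_{\Sigma'}
\]
according to the primes dividing the $d_i$ and the orders of the $v_k$. Define
\[
 \tB_\Sigma=\tD_\Sigma\tB D_\Sigma^{-1}=\tD_{\Sigma'}^{-1}\tB^\vee D_{\Sigma'},\qquad g^\Sigma=D_{\Sigma'}v_\Sigma,\qquad v^\Sigma=D_\Sigma v_{\Sigma'}.
\]
Let $\cU^\Sigma$ be obtained from $\cU$ by raising the $i$th monodromy operator to the $i$th entry of $\tD_\Sigma$.

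\begin{lemma}\label{l:sigma} The matrix $\tB_\Sigma$ is an integer matrix of really full rank, and its principal part $B_\Sigma$ is skew-symmetrizable and recursive. One has $B_\Sigma^Tg^\Sigma=1$ and $B_\Sigma v^\Sigma=1$. The formulas defining $\tB_\Sigma$, $g^\Sigma$ and $v^\Sigma$ hold in every seed.
\end{lemma}

\begin{proof} Integrality and really full rank may be checked over $\ZZ_{(p)}$, one prime at a time. They follow from \eqref{e:hyp}, using the first expression for $\tB_\Sigma$ if $p\notin\Sigma$ and the second if $p\in\Sigma$. Conjugation by a positive diagonal matrix preserves skew-symmetrizability and the quiver, and commutes with mutation. So $B_\Sigma$ is recursive.

Since $DB$ is skew-symmetric, we have identities of integer matrices
\[
 B_\Sigma^TD_{\Sigma'}=-D_{\Sigma'}B\qquad\text{and}\qquad B_\Sigma D_\Sigma=D_\Sigma B.
\]
As $Bv_\Sigma=Bv_{\Sigma'}=1$, these give the two equations. Read entrywise, the first identity shows that $D_{\Sigma'}$ carries the rule \eqref{e:mutv} for $B$, with the second expression for $\sigma$, to the rule \eqref{e:mutg} for $B_\Sigma$. The second shows that $D_\Sigma$ carries \eqref{e:mutv} for $B$ to \eqref{e:mutv} for $B_\Sigma$.
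\end{proof}

We may therefore form $\bH^\Sigma=\bH(\tB_\Sigma;g^\Sigma,v^\Sigma,\cU^\Sigma)$.

\begin{pro}\label{p:step} Let $p\neq\ell$ be a prime outside $\Sigma$, and put $\Sigma^+=\Sigma\cup\{p\}$. There is an isomorphism $\bH^\Sigma\simeq\bH^{\Sigma^+}$, functorial in $\cU$.
\end{pro}

\begin{proof} Apply Proposition \ref{p:modp} at the prime $p$ to both sides, obtaining subvarieties $Z$ and $Z^+$ of the two special fibres. Lemma \ref{l:frob}, with $\widetilde P=\tD_{\{p\}}$, gives a universal homeomorphism $\phi$ between these fibres.

Raising an element to a power prime to its order does not affect whether it is trivial. Hence, in any seed, the set $E$ attached to $\Sigma$ is
\[
 \supp g^\Sigma\cup\supp(v^\Sigma)_p=\supp v_\Sigma\cup\supp v_p=\supp v_{\Sigma^+}.
\]
Since $(v^{\Sigma^+})_p=1$, the set attached to $\Sigma^+$ is $\supp g^{\Sigma^+}=\supp v_{\Sigma^+}$ as well. The map $\phi$ matches the zero sets of corresponding cluster variables. By the description of $Z$ in charts, it therefore restricts to universal homeomorphisms $Z_c^+\to Z_c$.

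It remains to compare the sheaves. The map $\phi$ raises the frozen variables to the powers given by $\widetilde P$, so $\phi^*\cU^\Sigma\simeq\cU^{\Sigma^+}$. For $w=(v^\Sigma)_{p'}$ we have $\widetilde P\tB_\Sigma w=\tB_{\Sigma^+}Pw$ and $Pw=v^{\Sigma^+}$. So $\phi^*\cL(w)\simeq\cL(v^{\Sigma^+})$. As universal homeomorphisms preserve \'etale cohomology, $\phi^*$ identifies the right-hand sides of \eqref{e:modp} for $\Sigma$ and $\Sigma^+$.
\end{proof}

\subsection{} We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}] Only the resonant case remains. Suppose first that $\Lambda$ is finite. Let $\Sigma$ be the finite set of primes other than $\ell$ which divide $|\Bbbk^\times|\prod_id_i$. By Proposition \ref{p:step}, we have $\bH^\emptyset\simeq\bH^\Sigma$. The left-hand side is $R\Gamma(\cA,\cL_\chi\otimes\cU)$. On the right-hand side, $\tB_\Sigma$ is the matrix of $\cA^\dagger$, and
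\[
 g^\Sigma=v^\dagger,\qquad v^\Sigma=1,\qquad\cU^\Sigma=\cU^\dagger.
\]
This is the assertion.

Now let $\Lambda=\Bbbk$ be any field. We need only compare dimensions. Choose a finitely generated subring $R\subset\Bbbk$ containing the $v_k^{\pm1}$, the inverses of the $d_i^\dagger$, and the entries of matrices for the monodromy of $\cU$. The varieties in the theorem have the homotopy types of finite complexes. So both sides are calculated by bounded complexes of finite free $R$-modules. After inverting a nonzero element of $R$, we may assume that the ranks of their differentials are constant on $\Spec R$.

Fix finitely many charts covering $\cA^\dagger$. Invert also those elements $v^\dagger_k-1$, taken in the seeds of these charts, which are nonzero. By Lemma \ref{l:fixed}, reducing $v$ modulo a maximal ideal of $R$ now leaves the fixed locus unchanged. It also leaves the $d_i^\dagger$ unchanged. The residue field of a maximal ideal is finite, so we conclude by the previous case.
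\end{proof}

\begin{re} Take $v=1$ and $\cU=\Lambda=\ZZ/\ell^e$, where $\ell$ divides no $d_i$. The isomorphisms above are then composed of maps \eqref{e:sp} for the constant sheaf and pullbacks along $\phi$. So $H^*(\cA,\ZZ/\ell^e)$ and $H^*(\cA^\vee,\ZZ/\ell^e)$ are isomorphic as graded rings.
\end{re}

\subsection{} We turn to the two corollaries.

\begin{proof}[Proof of Corollary \ref{c:jump}] A nonzero unipotent local system has a nonzero global section. So the summand of a component $F$ in Theorem \ref{t:main} begins exactly in degree $\codim F$. As in Lemma \ref{l:sigma}, the relation between $v$ and $v^\dagger$ holds in every seed. Since $d_k/d_k^\dagger$ is $1$ or a power of the characteristic, they have the same support. Now apply Lemma \ref{l:fixed} to $\cA^\dagger$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:grass}] We may assume that $\Bbbk$ is algebraically closed. The cone $\cA\simeq\Pi_{k,N}\times\Gm$ is a skew-symmetric cluster variety with frozen variables $p_j$ \cite{Sc}, and it is Louise \cite{MuS}. The pullback of $\cL$ to $\cA$ is $\cL_\chi$.

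We use the standard seed of Pl\"ucker coordinates indexed by rectangles. The mutable rectangle $(i,j)$ is joined by a single arrow to $(i+1,j+1)$, and all its other neighbours have smaller perimeter. This exhibits a triangular minor of $\tB$ equal to $\pm1$, so $\tB$ has really full rank.

The weights of the diagonal torus of $\operatorname{GL}_N$ define a map $\operatorname{coker}\tB\to\ZZ^N$ of lattices of rank $N$. It is injective, because the torus acts on $\cA$ with finite generic stabilizer. Since $\Bbbk^\times$ is divisible, the tuples $v$ with $Bv=1$ are therefore exactly those of the form $v_I=\prod_{i\in I}s_i$, where $s\in(\Bbbk^\times)^{\ZZ/N}$ satisfies
\[
 s_js_{j+1}\cdots s_{j+k-1}=1\quad\text{for all }j.
\]
Up to a common scalar, such $s$ are the arbitrary sequences of period $\gcd(k,N)$.

The only mutable neighbour of $p_1$ is $p_{\{1,\dots,k-1,k+1\}}$. Thus $\chi_1=(s_{k+1}/s_k)^{\pm1}=(s_1/s_0)^{\pm1}$. The cyclic shifts of the seed give $\chi_j=(s_j/s_{j-1})^{\pm1}$ for all $j$, with the same sign. So resonance is the stated condition on $\chi$, and the level sets $S_1,\dots,S_c$ in the statement are those of $s$.

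A point of $\cA$ lies in $\cA^v$ exactly when the corresponding subspace of $\CC^N$ is a direct sum of subspaces $W_a\subset\CC^{S_a}$. By periodicity, each cyclic interval of length $k$ meets $S_a$ in $k_a$ cyclically consecutive elements, and all such subsets of $S_a$ occur. So the $p_j$ are all nonzero on $\bigoplus_aW_a$ exactly when each $W_a$ lies in $\Pi_{k_a,N_a}$. Hence $\cA^v\simeq\prod_a\Pi_{k_a,N_a}\times\Gm$. Apply Theorem \ref{t:main}, and cancel the Poincar\'e polynomial of $\Gm$.
\end{proof}

\subsection{} Finally, let $\tB$ be as in Section \ref{ss:mirror}. Write $\cP=\Spec A_{\mathrm{prin}}$ for the cluster variety of $B$ with principal coefficients. The following is a form of the covering construction of \cite[Section 5]{LS1}.

\begin{lemma}\label{l:cover} Let $\beta:\Gm^{n+m}\to\Gm^n$ be the homomorphism given by $\tB^T$. Then $\cA\times\Gm^n$ is the base change along $\beta$ of the map $\cP\to\Gm^n$ given by the frozen variables. In particular,
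\[
 \cA\times\Gm^n\simeq\widehat\cP\times\Gm^m,
\]
where $\widehat\cP\to\cP$ is pulled back from an isogeny of degree $|\Gamma|$.
\end{lemma}

\begin{proof} Write $\xi_i$ and $t_k$ for the initial and frozen variables of $\cP$, and $s_i$ for the coordinates on the factor $\Gm^n$. Let $R$ be the ring of Laurent polynomials in the $s_i$ and the frozen variables of $\cA$. Substitute
\[
 \xi_i\mapsto x_i/s_i,\qquad t_k\mapsto\prod_{i\leqslant n}s_i^{b_{ik}}\prod_{i>n}x_i^{b_{ik}}.
\]
Since $\tB$ has rank $n$, this makes $R$ a free $\ZZ[t^{\pm1}]$-module. So $A_{\mathrm{prin}}\otimes_{\ZZ[t^{\pm1}]}R$ embeds in $R[\xi^{\pm1}]\simeq\ZZ[x^{\pm1},s^{\pm1}]$.

The substitution sends $t_k\prod_i\xi_i^{b_{ik}}$ to $\prod_ix_i^{b_{ik}}$. By the separation formula \cite[Corollary 6.3]{FZ4}, it therefore sends each cluster variable to the corresponding cluster variable of $A$, times a unit of $R$. So the image of the embedding is $A[s^{\pm1}]$. The last assertion follows from the Smith normal form of $\tB$.
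\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mirror}] Fix a prime $\ell\nmid\nu$. Take $\Lambda=W_e(\Bbbk)$, where $\Bbbk$ is a finite field of characteristic $\ell$ containing the $|\Gamma|$th roots of unity. An embedding $\Bbbk^\times\hookrightarrow\CC^\times$ identifies $\Gamma$ with the kernel of $\tB$ on $(\Bbbk^\times)^n$. Write $\mathsf P(-)$ for the Poincar\'e series, in a variable $z$, which records the lengths of cohomology groups over $\Lambda$.

The pushforward of $\Lambda$ along $\widehat\cP\to\cP$ is the sum of the rank one local systems from $\Gm^n$ which are trivialized by $\beta$. These are the $\cL(v)$, for $v\in\Gamma$. By Lemma \ref{l:cover} and Theorem \ref{t:main},
\begin{equation}\label{e:poin}
 (1+z)^n\,\mathsf P(\cA)=\sum_{v\in\Gamma}\ \sum_{F\subset(\cP^\vee)^v}z^{\codim F}\,\mathsf P(F\times\Gm^m).
\end{equation}
The functions $t_i$ give a $T$-equivariant map $F\times\Gm^m\to\Gm^{n+m}$. Its composition with an orbit map induces $\tB$ on first homology, and $\tB$ has a left inverse over $\Lambda$. So the cohomology of $F\times\Gm^m$ surjects onto that of $T$. By the Leray--Hirsch theorem, $\mathsf P(F\times\Gm^m)$ is $(1+z)^n$ times the corresponding equivariant series. Cancelling $(1+z)^n$ in \eqref{e:poin}, we find that
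\[
 H^i(\cA,\ZZ/\ell^e)\qquad\text{and}\qquad H^i_{\mathrm{orb}}(\cX,\ZZ/\ell^e)
\]
have the same length, for all $i$ and $e$.

On either side, the integral cohomology in degree $i$ is finitely generated. Let $\rho_i$ be its rank, and let $\tau_i(e)$ be the length of its $\ell^e$-torsion subgroup. By universal coefficients, the length above is
\[
 e\rho_i+\tau_i(e)+\tau_{i+1}(e).
\]
Letting $e$ grow recovers $\rho_i$. Induction on $i$, starting from $\tau_0=0$, then recovers every $\tau_i(e)$. So the two sides have the same ranks, and the same $\ell$-primary torsion for each $\ell\nmid\nu$. They are therefore isomorphic after inverting $\nu$.
\end{proof}

\end{document}
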